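\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\rhom}{RHom}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The List of Singularities of Moduli Spaces]{The List of Singularities of Moduli Spaces of Sheaves on K3 Surfaces}
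\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines which singularities occur on moduli spaces of semistable sheaves on K3 surfaces, for all Mukai vectors and all polarizations. The same is done for Bridgeland semistable complexes. By formality these singularities are quiver varieties, and we give a finite arithmetic test that decides which quivers appear. The list is finite in each dimension $2d$, and its length is $\exp\big((1+o(1))\pi\sqrt{2d/3}\,\big)$. In particular, most quiver varieties never occur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective K3 surface with an ample class $H$. The moduli space $M_{X,H}(v)$ of Gieseker semistable sheaves with Mukai vector $v$ is smooth and symplectic at every stable sheaf \cite{Muk84}. Its other points represent direct sums
$$E=\bigoplus_{i\in I}E_i^{\oplus\alpha_i}$$
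of distinct stable sheaves with the same reduced Hilbert polynomial. They appear when $v$ is not primitive or $H$ is not generic. O'Grady's tenfold and many birational contractions of hyperk\"ahler manifolds come from such points, so one would like to know what they look like.

The local structure at $E$ is controlled by the DG algebra $\rhom(E,E)$. Kaledin and Lehn \cite{KL07} conjectured that it is formal. Zhang \cite{Zha12} used twistor families to prove this for many sheaves, and named the goal behind the conjecture: a complete list of the singularities of these moduli spaces. Formality was then proved for every polarization by Budur and Zhang \cite{BZ19}; see also \cite{AS18,BMM21}. It holds as well for polystable objects of a stability condition in Bridgeland's component $\stab^\dagger(X)$ \cite{Dav24,CPZ24}. We call these objects \emph{polystable complexes}.

The outcome is best described by a graph. Our graphs $\Gamma$ are finite, with $g_i$ loops at the vertex $i\in I$ and $a_{ij}$ edges between $i\neq j$. We give $\Z^I$ the symmetric form
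$$e_i^2=2g_i-2,\qquad e_i\cdot e_j=a_{ij}.$$
The \emph{Ext-graph} of $E$ has $2g_i=\dim\ext^1(E_i,E_i)$ and $a_{ij}=\dim\ext^1(E_i,E_j)$. Thus $e_i\mapsto v(E_i)$ is a map to the Mukai lattice
$$\Lambda=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$$
which preserves the forms. Formality implies that the germ of the moduli space at $E$ is the germ at the origin of the quiver variety $\fM(\Gamma,\alpha)$. Throughout, all spaces carry their reduced structure and all germs are analytic.

This gives an upper bound for the list. It leaves the following question.

\begin{question}\label{question}
Which graphs, and which singularities, actually occur?
\end{question}

For a generic polarization the vectors $v(E_i)$ are proportional, and the answer follows from \cite{Yos01,KLS06}. Two-dimensional moduli spaces were studied by Onishi and Yoshioka \cite{OY03}, who found extended Dynkin graphs and rational double points. Bayer and Macr\`i \cite{BM14b} analyzed the general point of a wall, where the $v(E_i)$ span a lattice of rank two. We answer Question \ref{question} with no restriction.

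A \emph{root} is a lattice vector of square $-2$. A connected graph is \emph{wild} if its form takes a positive value, that is, if it is neither Dynkin nor extended Dynkin. For such a graph let $L_\Gamma$ be the quotient of $\Z^I$ by the radical of the form. We call the rank of $L_\Gamma$ the \emph{rank} of $\Gamma$. Let $h=\sum h_ie_i$ be the Perron--Frobenius eigenvector of the matrix $(e_i\cdot e_j)$. Then $h_i>0$ and $h\cdot e_i>0$ for all $i$.

\begin{definition}\label{admissible}
A connected wild graph $\Gamma$ of rank $r$ is \emph{admissible} if $L_\Gamma$ has signature $(1,r-1)$ and has finite index in a primitive sublattice $N\subset\Lambda$ such that, for every $i$:
\begin{enumerate}[(a)]
\item each root $s\in N$ with $0\leq h\cdot s<h\cdot e_i$ satisfies $s\cdot e_i\geq0$;
\item if $e_i^2=0$, then $e_i$ is primitive in $N$;
\item if $e_i^2>0$, then no $w\in N$ has $w^2=0$ and $w\cdot e_i=1$.
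\end{enumerate}
\end{definition}

This is a finite test. The lattice $L_\Gamma$ has finitely many even overlattices, and \cite[Theorem 1.12.2]{Nik79} decides which of them embed primitively in $\Lambda$. Conditions (a) and (c) involve finitely many vectors. An admissible graph has rank at most $21$, but its number of vertices is not bounded.

\begin{theorem}\label{thm_graphs}
Let $\Gamma$ be a connected wild graph.
\begin{enumerate}
\item It is the Ext-graph of a polystable complex on some projective K3 surface if and only if it is admissible.
\item It is the Ext-graph of a polystable sheaf on some polarized K3 surface if and only if it is admissible of rank at most $20$.
\end{enumerate}
\end{theorem}

For example, take two vertices with two loops each. If they are joined by three edges, the root $e_1-e_2$ violates (a) and the graph never occurs. If they are joined by four edges, $L_\Gamma$ has no roots and no nonzero isotropic vectors, and the graph occurs. Corollary \ref{anygraph} gives a criterion for arbitrary graphs.

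Let $\Sigma(\Gamma)$ be the set of dimension vectors of simple modules over the preprojective algebra of $\Gamma$. It is described explicitly in \cite{CB01}. Here is the list.

\begin{theorem}\label{thm_list}
As $X$, $H$ and $v$ vary, the germs of the spaces $M_{X,H}(v)$ are exactly the following:
\begin{enumerate}
\item the germs of $\sym^mS$, where $m\geq0$ and $S$ is a projective K3 surface with at worst rational double points;
\item the germs $(\fM(\Gamma,\alpha),0)$, where $\Gamma$ is admissible of rank at most $20$ and $\alpha\in\Sigma(\Gamma)$ has full support.
\end{enumerate}
For moduli spaces of semistable complexes the list is the same, with $21$ in place of $20$.
\end{theorem}

Although $X$, $H$ and $v$ range over unbounded sets, the list is short.

\begin{theorem}\label{thm_count}
Let $s(d)$ be the number of isomorphism classes of germs of dimension $2d$ in either list. Then $s(d)$ is finite, and
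$$\log s(d)=\pi\sqrt{2d/3}+O(d^{47/96}).$$
\end{theorem}

By contrast, complete graphs with double and triple edges already give exponentially many quiver singularities of dimension $2d$ (Lemma \ref{many}). For the classical singularities the list gives sharp bounds.

\begin{corollary}\label{cor_classical}
Up to a smooth factor, the following hold for moduli spaces of semistable sheaves on K3 surfaces.
\begin{enumerate}
\item Every affine Nakajima quiver variety of a connected Dynkin graph with at most $19$ vertices occurs.
\item The singularity $A_n$ occurs if and only if $n\leq19$, and $D_n$ occurs if and only if $n\leq20$.
\item The nilpotent cone of $\mathfrak{sl}_n$ occurs if and only if $n\leq20$.
\end{enumerate}
For complexes, each bound in (2) and (3) increases by exactly one.
\end{corollary}

So $D_{20}$ is a transversal singularity of a moduli space of sheaves, although it cannot lie on a K3 surface.

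Section \ref{sec_cb} recalls the results on quiver varieties that we need. Section \ref{sec_exist} uses formality to decide which Mukai vectors carry stable objects when the stability condition is arbitrary. The answer depends only on a lattice with a linear form. Sections \ref{sec_complex} and \ref{sec_sheaf} construct K3 surfaces which realize all such lattices, first by complexes and then by sheaves. Section \ref{sec_list} deduces the list, and Section \ref{sec_count} counts it. Section \ref{sec_remain} states what is left open.

\section{Crawley-Boevey's Theorems}\label{sec_cb}

Let $\Gamma$ be a graph and $\alpha\in\Z_{\geq0}^I$. Let $\mu$ be the moment map on the space of representations of dimension $\alpha$ of the doubled graph, and put
$$\fM(\Gamma,\alpha)=\mu^{-1}(0)/\!/\textstyle\prod_i\mathrm{GL}(\alpha_i).$$
This variety parameterizes semisimple modules over the preprojective algebra. A loop at a vertex with $\alpha_i=1$ contributes a factor $\C^2$. We count one vertex with one loop as an extended Dynkin graph, and write $\delta$ for the minimal imaginary root of an extended Dynkin graph.

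We use formality in the following form.

\begin{theorem}\label{local}\cite{BZ19,AS18}, \cite[Theorem 5.11]{Dav24}
Let $E=\bigoplus E_i^{\oplus\alpha_i}$ be a polystable sheaf or complex on a projective K3 surface, with Ext-graph $\Gamma$. The germ of the moduli space at $E$ is isomorphic to $(\fM(\Gamma,\alpha),0)$, and stable objects correspond to simple modules. \qed
\end{theorem}

For $\beta\in\Z^I$ write $v(\beta)=\sum\beta_iv(E_i)$. If $\beta\in\Sigma(\Gamma)$, rescaling a simple module gives simple modules arbitrarily near the origin. Applying the theorem to $\bigoplus E_i^{\oplus\beta_i}$, we see that
\begin{equation}\label{simple}
\beta\in\Sigma(\Gamma)\quad\Longrightarrow\quad v(\beta)\text{ is the class of a stable object.}
\end{equation}

\begin{theorem}\label{cb1}\cite[Theorem 8.1]{CB01}
Let $\Gamma$ be connected, and assume $\alpha_i>0$ and $\alpha\cdot e_i\geq0$ for all $i$. If $\alpha\notin\Sigma(\Gamma)$, one of the following holds.
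\begin{enumerate}[(I)]
\item $\Gamma$ is extended Dynkin and $\alpha=m\delta$ with $m\geq2$.
\item $I=J\sqcup K$, a single edge joins $J$ to $K$, and $\alpha$ equals $1$ at both of its ends.
\item $I=J\sqcup K$, and a single edge joins $J$ to $K$, with ends $j\in J$ and $k\in K$. Here $\alpha_j=1$, the graph on $K$ is extended Dynkin with $\delta_k=1$, and $\alpha|_K=m\delta$ with $m\geq2$. \qed
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cb2}\cite[Theorem 1.1, Proposition 1.2]{CB02}
Every $\alpha$ has a decomposition $\alpha=\sum m_t\beta_t$, with distinct $\beta_t\in\Sigma(\Gamma)$, such that any other decomposition into elements of $\Sigma(\Gamma)$ refines it. One has
$$\fM(\Gamma,\alpha)\cong\prod_t\sym^{m_t}\fM(\Gamma,\beta_t).$$
Each $\beta\in\Sigma(\Gamma)$ has connected support, and $\fM(\Gamma,\beta)$ is irreducible of dimension $\beta^2+2$. If $\beta^2=0$, then $\beta$ is the vector $\delta$ of an extended Dynkin subgraph, and $\fM(\Gamma,\beta)$ is the corresponding quotient $\C^2/G$. \qed
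\end{theorem}

The variety $\fM(\Gamma,\alpha)$ is stratified by the dimension vectors and multiplicities of the simple summands. Every stratum has even dimension.

\begin{theorem}\label{bs}\cite[\S1]{BS21}
Let $\alpha\in\Sigma(\Gamma)$. The smooth locus of $\fM(\Gamma,\alpha)$ is the locus of simple modules. Along a stratum of codimension two, the Ext-graph of the simple summands becomes extended Dynkin after its loops are removed. The multiplicities form the vector $\delta$, and loops occur only at vertices of multiplicity one. The transversal singularity is the rational double point of the same type. \qed
\end{theorem}

\section{Existence of Stable Objects}\label{sec_exist}

We first isolate the lattice theory.

\begin{definition}\label{pair}
A \emph{Lorentzian pair} $(N,\ell)$ consists of a primitive sublattice $N\subset\Lambda$ and a nonzero linear form $\ell:N_\R\to\R$ whose kernel is negative definite and contains no root. A vector $x\in N$ is \emph{effective} if $x^2\geq-2$ and $\ell(x)>0$. It is \emph{irreducible} if in addition:
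\begin{enumerate}[(a)]
\item each root $s\in N$ with $0<\ell(s)<\ell(x)$ satisfies $s\cdot x\geq0$;
\item if $x^2=0$, then $x$ is primitive;
\item if $x^2>0$, then no $w\in N$ has $w^2=0$ and $w\cdot x=1$.
\end{enumerate}
\end{definition}

The form on $N$ may be degenerate or negative definite. The terms are borrowed from linear systems on K3 surfaces, where conditions of this kind characterize the classes of irreducible curves \cite{SD74}.

We will often use the following remark. If $\ker\ell$ is negative definite, then $c\,\ell(x)^2-x^2$ is positive definite for $c\gg0$, uniformly under small changes of $\ell$. Hence for each $C$ there is a finite set containing all $x\in N$ with $x^2\geq-2$ and $|\ell'(x)|\leq C$, for every $\ell'$ near $\ell$.

\begin{lemma}\label{lattice}
Let $(N,\ell)$ be a Lorentzian pair.
\begin{enumerate}[(i)]
\item If $x,y$ are effective with $x^2,y^2\geq0$, then $x\cdot y\geq\sqrt{x^2y^2}$. Equality forces $x$ and $y$ to be proportional.
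\item If $x\neq y$ are irreducible and are not roots, then $x\cdot y\geq2$.
\item If $x$ is irreducible and $\ell'$ is close enough to $\ell$, then $(N,\ell')$ is a Lorentzian pair in which $x$ is irreducible.
\item $N^\perp$ contains a positive definite sublattice of rank three.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rescale so that $\ell(x)=\ell(y)$. Then $(x-y)^2\leq0$, with equality only for $x=y$. So $2x\cdot y\geq x^2+y^2\geq2\sqrt{x^2y^2}$.

(ii) If $x\cdot y=0$, the vectors are isotropic and proportional by (i), hence equal by (b). Suppose $x\cdot y=1$. One vector is isotropic by (i), and then so is the other by (c). Thus $s=x-y$ is a root, and we may assume $\ell(s)>0$. Now $\ell(s)<\ell(x)$ and $s\cdot x=-1$, against (a).

(iii) By the remark above, $(N,\ell')$ is a Lorentzian pair, and a root with $0<\ell'(s)<\ell'(x)$ has $0<\ell(s)\leq\ell(x)$. If $\ell(s)=\ell(x)$, then $x-s$ is a nonzero vector of $\ker\ell$. So $(x-s)^2\leq-4$, which gives $2s\cdot x\geq x^2+2\geq0$.

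(iv) Extend $\ker\ell$ to a maximal negative definite subspace of $\Lambda_\R$. Its orthogonal complement is positive definite of dimension four, and meets $N_\R^\perp$ in dimension at least three. Approximate by a rational subspace of $N^\perp_\R$.
\end{proof}

Let $\cA$ be one of the following abelian categories on a projective K3 surface $X$. We write Mukai vectors as $(r,c,a)$, with square $c^2-2ra$.

\emph{Complexes.} Let $\cA$ consist of the semistable objects of phase $\phi$ for some $\sigma\in\stab^\dagger(X)$ with central charge $Z$. Let $N$ be the lattice of algebraic Mukai vectors $x$ with $Z(x)\in\R e^{i\pi\phi}$, and put $\ell=e^{-i\pi\phi}Z$. The kernel of $Z$ is negative definite and contains no root \cite[Theorem 1.1]{Bri08}.

\emph{Sheaves.} Let $\cA$ consist of the $H$-semistable sheaves with a fixed reduced Hilbert polynomial $p$. Let $N$ be the lattice of algebraic Mukai vectors $x$ whose Hilbert polynomial is a multiple $\ell(x)p$ of $p$. The kernel of $\ell$ consists of the vectors $(0,c,0)$ with $c\cdot H=0$. It is negative definite by the Hodge index theorem, and has no root because $H$ is ample. Here $\rk N=\rho(X)\leq20$.

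In both cases $(N,\ell)$ is a Lorentzian pair, which we call \emph{the pair of $\cA$}. For non-isomorphic stable objects $F,F'$ of $\cA$, Serre duality gives
\begin{equation}\label{nonneg}
v(F)\cdot v(F')=\dim\ext^1(F,F')\geq0.
\end{equation}

We need three known results. The first extends from generic $\sigma$ to all $\sigma$ because semistability is a closed condition.

\begin{theorem}\label{known}
Let $X$ be a projective K3 surface and $\sigma\in\stab^\dagger(X)$.
\begin{enumerate}[(i)]
\item \cite{Yos01}, \cite[Theorem 2.15]{BM14b} Every nonzero algebraic Mukai vector of square at least $-2$ is the class of a $\sigma$-semistable object.
\item \cite[Lemma 7.2]{BM14a} If $w$ is primitive and isotropic and $\sigma$ is generic for $w$, then $M_\sigma(w)$ is a K3 surface. Its twisted universal family induces a derived equivalence with $X$.
\item \cite[\S14]{Bri08}, \cite[\S6]{Tod08} Let $\sigma_t$ be the geometric stability condition with
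$$Z_t(r,c,a)=\tfrac12rt^2H^2-a+it\,c\cdot H.$$
Fix $x=(r,c,a)$ with $r\geq0$ and $c\cdot H>0$. For $t\gg0$, the $\sigma_t$-semistable objects of class $x$ and phase in $(0,1)$ are the $H$-semistable sheaves of class $x$. \qed
\end{enumerate}
\end{theorem}

The next lemma matches Crawley-Boevey's exceptions with conditions (b) and (c).

\begin{lemma}\label{insigma}
Let $\Gamma$ be the Ext-graph of a polystable object of $\cA$. Let $0\neq\alpha\in\Z_{\geq0}^I$ satisfy $\alpha\cdot e_i\geq0$ for all $i$. If $x=v(\alpha)$ satisfies (b) and (c) of Definition \ref{pair}, then $\alpha\in\Sigma(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ has full support. A splitting $I=J\sqcup K$ gives $x=y+z$, where $\ell(y),\ell(z)>0$ and $x\cdot y,\ x\cdot z\geq0$.

If no edge joins $J$ to $K$, then $y\cdot z=0$ and $y^2,z^2\geq0$. By Lemma \ref{lattice} (i), $x$ is isotropic and not primitive. So $\Gamma$ is connected, and Theorem \ref{cb1} applies.

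Case (I) contradicts (b). In case (II) we have $y\cdot z=1$, so $y^2,z^2\geq-1$. Both squares are even, hence nonnegative. By Lemma \ref{lattice} (i) one of them vanishes, say $z^2=0$. Then $z\cdot x=1$ and $x^2>0$, against (c). In case (III) the vector $w=v(\delta)$ has $w^2=0$ and $w\cdot x=1$, while $x^2=x\cdot y+m>0$. This again contradicts (c).
\end{proof}

When $N$ is hyperbolic of rank two, the following criterion is contained in the description of totally semistable walls in \cite[Theorem 5.7 and \S6]{BM14b}.

\begin{proposition}\label{exist}
Let $(N,\ell)$ be the pair of $\cA$. Every effective vector is the class of an object of $\cA$. A vector is the class of a stable object of $\cA$ if and only if it is irreducible.
\end{proposition}

\begin{proof}
We first treat complexes. The first assertion is Theorem \ref{known} (i).

Let $F$ be stable of class $x$. Then $x$ is effective. Let $s$ be an effective root with $s\cdot x<0$. By \eqref{nonneg}, $F$ is a Jordan--H\"older factor of any object of $\cA$ of class $s$. So $\ell(s)\geq\ell(x)$, which proves (a).

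Suppose that (b) or (c) fails. There is then a primitive isotropic effective vector $w$ such that either $x=mw$ with $m\geq2$, or $x^2>0$ and $x\cdot w=1$. In neither case is $F$ a factor of an object $W\in\cA$ of class $w$. Indeed, in the first case $\ell(x)>\ell(w)$, and in the second \eqref{nonneg} would give $x\cdot w\geq x^2\geq2$. Hence $\rhom(W,F)$ is concentrated in degree one, where it has dimension $x\cdot w$.

Choose $\sigma'$ in a chamber for $w$ whose closure contains $\sigma$. The objects of $M_{\sigma'}(w)$ lie in $\cA$. So the equivalence of Theorem \ref{known} (ii) takes $F$ to a shift of a twisted vector bundle of rank $x\cdot w$. Rank zero is impossible, and rank one would give $\ext^1(F,F)=0$, contrary to $x^2>0$. This proves that $x$ is irreducible.

Conversely, let $x$ be irreducible, and let $E=\bigoplus E_i^{\oplus\alpha_i}$ be a polystable object of class $x$. We may assume that $E$ is not stable, so that $\ell(v(E_i))<\ell(x)$ for all $i$. Then $\alpha\cdot e_i\geq0$. This follows from (a) if $v(E_i)$ is a root, and from \eqref{nonneg} otherwise. Lemma \ref{insigma} and \eqref{simple} give a stable object of class $x$.

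Now consider sheaves. In dimension zero the effective vectors are the positive multiples of $(0,0,1)$, and the proposition is clear. In positive dimension, twist by a power of $H$ so that $c\cdot H>0$ for all effective vectors. Fix an effective $x$. Only finitely many effective $y$ have $\ell(y)\leq\ell(x)$. Choose a transcendental $t$ so large that Theorem \ref{known} (iii) applies to all of them.

Since $t^2$ is irrational, $Z_t(y)\in\R Z_t(x)$ holds exactly when $y$ and $x$ have proportional Hilbert polynomials. So $\sigma_t$ defines the same pair $(N,\ell)$, up to scaling $\ell$. An object of class $x$ which is strictly semistable in either sense has a stable subobject of some effective class $y$ with $\ell(y)<\ell(x)$. This subobject is semistable in the other sense too, and its nonzero map rules out stability in that sense. Hence the stable objects of class $x$ also agree, and we are reduced to complexes.
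\end{proof}

\section{Case of Complexes}\label{sec_complex}

It remains to find out which Lorentzian pairs come from K3 surfaces. For complexes all of them do. We write $\Lambda_{K3}=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$. By surjectivity of the period map, every primitive sublattice of $\Lambda_{K3}$ of signature $(1,k)$ is the N\'eron--Severi lattice of a marked projective K3 surface \cite[\S1]{Mor84}.

\begin{proposition}\label{realcomplex}
Every Lorentzian pair $(N,\ell)$ is the pair of a category of semistable complexes on a K3 surface of Picard number $20$.
\end{proposition}

\begin{proof}
By Lemma \ref{lattice} (iv), there is a primitive positive definite sublattice $T\subset N^\perp$ of rank two such that $(N+T)^\perp$ contains a positive vector. Choose a positive vector $b\in(N+T)^\perp_\R$ lying in no proper rational subspace of this space. A lattice vector orthogonal to $b$ then lies in $(N+T)_\Q$. Therefore
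\begin{equation}\label{cutout}
\Lambda\cap T^\perp\cap b^\perp=N.
\end{equation}

Let $u\in N_\R$ be the vector orthogonal to $\ker\ell$ with $\ell(u)=1$. The orthogonal complement of $T_\R+\R b+\ker\ell$ is nondegenerate, has one positive direction, and contains $u$. Its positive vectors form a nonempty open set, so one of them, say $b'$, satisfies $b'\cdot u=1$. Then $b'\cdot x=\ell(x)$ for $x\in N$.

There is a K3 surface $X$ with transcendental lattice $T$ \cite[\S2]{Mor84}. The primitive embedding of $T$ in $\Lambda$ is unique up to isometry \cite[Theorem 1.14.4]{Nik79}. So we may identify $\Lambda$ with $H^*(X,\Z)$ in such a way that $T^\perp$ is the algebraic part. Put
$$Z(x)=b'\cdot x+i\,b\cdot x\qquad(x\in T^\perp).$$
The vectors $b',b$ span a positive definite plane. By \eqref{cutout}, $Z$ vanishes on no root. After changing the sign of $b$ if necessary, \cite[Theorem 1.1]{Bri08} shows that $Z$ is the central charge of some $\sigma\in\stab^\dagger(X)$. By \eqref{cutout} again, its category of phase $0$ has pair $(N,\ell)$.
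\end{proof}

\section{Case of Sheaves}\label{sec_sheaf}

For torsion-free sheaves the form $\ell$ must be the rank, which is the pairing with an isotropic vector. Moreover $N$ must be cut out by the degree and the Euler characteristic alone. The next lemma supplies a suitable isotropic vector. It is the place where the bound $20$ enters.

\begin{lemma}\label{isotropic}
Let $(N,\ell)$ be a Lorentzian pair of rank $r\leq20$. There are $f\in\Lambda$ and $b\in N^\perp$ with $f^2=0$ and $f\cdot b=1$, such that the form $x\mapsto f\cdot x$ on $N$ is a positive multiple of a form arbitrarily close to $\ell$.
\end{lemma}

\begin{proof}
Choose a primitive $b\in N^\perp$ with $b^2>0$. Primitive vectors of $\Lambda$ of a given square form a single orbit. So there is an isotropic $f_0\in\Lambda$ with $f_0\cdot b=1$.

The orthogonal complement of $\R b+\ker\ell$ has signature $(3,21-r)$. It is indefinite, hence spanned by isotropic vectors. It contains the vector $u$ of the previous proof, so one of its isotropic vectors pairs to $1$ with $u$. This isotropic vector induces $\ell$ on $N$.

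The lattice $b^\perp$ is indefinite of rank $23$. It therefore has rational isotropic lines, and they are dense among the real ones. So we can choose an isotropic $e\in b^\perp$ which induces a multiple of a form close to $\ell$. Since $f_0$ is not proportional to $b$, we can also arrange $f_0\cdot e\neq0$.

Choose $y\in\Lambda$ orthogonal to $b$ and $e$, with $y^2\neq0$. For $k\in\Z$ the Eichler transvection
$$\tau_k(x)=x+k(x\cdot e)y-k(x\cdot y)e-\tfrac12k^2y^2(x\cdot e)e$$
is an isometry of $\Lambda$ fixing $b$. Thus $f=\tau_k(f_0)$ is isotropic and $f\cdot b=1$. As $k\to\infty$, the vector $f/k^2$ tends to a nonzero multiple of $e$. Take $k$ large, and replace $(f,b)$ by $(-f,-b)$ if necessary.
\end{proof}

\begin{proposition}\label{realsheaf}
Let $(N,\ell)$ be a Lorentzian pair of rank $r\leq20$. There are forms $\ell'$ arbitrarily close to $\ell$ such that $(N,\ell')$ is, up to scaling $\ell'$, the pair of a category of torsion-free semistable sheaves on a polarized K3 surface of Picard number $r$.
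\end{proposition}

\begin{proof}
Take $f$ and $b$ from Lemma \ref{isotropic}. If the approximation is close enough, $N_0=N\cap f^\perp$ is negative definite and has no root. Let $u\in N_\Q$ be orthogonal to $N_0$ with $f\cdot u=1$.

By Lemma \ref{lattice} (iv), the lattice $N^\perp\cap f^\perp$ contains a positive vector. Adding a large multiple of it to $b$, we may assume
$$b^2+u^2>0.$$
The vectors $f$ and $b$ span a hyperbolic plane $U$, whose complement is $\Lambda_{K3}$. We choose Mukai coordinates on $\Lambda=U\oplus\Lambda_{K3}$ with
$$f=(0,0,-1),\qquad b=(1,0,-b^2/2).$$
Pairing with $f$ is now the rank. Since $N$ is orthogonal to $b$, we have
$$N_0\subset\Lambda_{K3},\qquad u=(1,B,b^2/2),$$
where $B$ is a rational class orthogonal to $N_0$, with $B^2=u^2+b^2>0$.

The lattice $S=(N_{0,\Q}\oplus\Q B)\cap\Lambda_{K3}$ is primitive of signature $(1,r-1)$. Let $X$ be a marked K3 surface with N\'eron--Severi lattice $S$, and let $H\in S$ be a positive multiple of $B$. Then $S\cap H^\perp=N_0$ has no root. After changing the marking by a sign and by reflections in roots of $S$, the class $H$ is ample.

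Let $x$ be an algebraic Mukai vector of rank $k$. Its Hilbert polynomial is proportional to that of $u$ exactly when $x-ku=(0,c,0)$ with $c\cdot H=0$. This means $x\in\Q u\oplus N_{0,\Q}$, that is, $x\in N$.
\end{proof}

\begin{corollary}\label{anygraph}
A graph is the Ext-graph of a polystable complex if and only if there is a Lorentzian pair $(N,\ell)$ with irreducible vectors $v_i$ such that $v_i\cdot v_j=e_i\cdot e_j$ for all $i,j$. It is the Ext-graph of a polystable sheaf if and only if such a pair exists with $\rk N\leq20$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{exist}. Conversely, Propositions \ref{realcomplex} and \ref{realsheaf}, with Lemma \ref{lattice} (iii), give a category $\cA$ in whose pair the $v_i$ are irreducible. Proposition \ref{exist} gives stable objects $E_i$ of class $v_i$.

If $v_i=v_j$ for some $i\neq j$, then $v_i^2=a_{ij}\geq0$. Stable objects of this class move in a family of positive dimension, so the $E_i$ can be chosen distinct. By \eqref{nonneg} their Ext-graph is the given one.
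\end{proof}

\section{The List}\label{sec_list}

We first remove the choice of $\ell$ from Corollary \ref{anygraph}.

\begin{proof}[Proof of Theorem \ref{thm_graphs}]
Suppose $\Gamma$ is the Ext-graph of stable objects $E_i\in\cA$ with classes $v_i$. The real span of the $v_i$ contains a positive vector and a negative definite hyperplane. So it is nondegenerate with one positive direction, and the $v_i$ generate a copy of $L_\Gamma$. Let $N$ be its saturation in $\Lambda$. For sheaves its rank is at most $20$. Conditions (b) and (c) of Definition \ref{admissible} follow from Proposition \ref{exist}.

For (a), note that every stable class $y$ satisfies $h\cdot y\geq0$, with equality only if $y$ is orthogonal to all $v_j$. This is clear if $y$ is one of the $v_j$, and follows from \eqref{nonneg} otherwise. Now let $s\in N$ be a root with $h\cdot s\geq0$ and $s\cdot v_i<0$. One of $\pm s$ is the class of an object of $\cA$. If it were $-s$, all factors of that object would be orthogonal to $h$, hence to $v_i$, which is impossible. So it is $s$. Then $E_i$ is a factor, and $h\cdot s\geq h\cdot v_i$.

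Conversely, let $\Gamma$ be admissible. Let $\ell$ be the pairing with a very general vector of $N_\R$ close to $h$. Since $h^2>0$, the pair $(N,\ell)$ is Lorentzian. Suppose a root $s$ has $0<\ell(s)<\ell(e_i)$ and $s\cdot e_i<0$. Then $0\leq h\cdot s\leq h\cdot e_i$, and admissibility forces $h\cdot s=h\cdot e_i$. So $s'=e_i-s$ is a nonzero vector of the negative definite space $h^\perp$, and
$$s'^2=e_i^2-2-2s\cdot e_i\geq e_i^2\geq-2.$$
Equality holds throughout. Thus $s'$ is a root with $h\cdot s'=0$ and $s'\cdot e_i=-1$, against (a). Hence all $e_i$ are irreducible, and Corollary \ref{anygraph} applies.
\end{proof}

The graphs that are not wild lead to symmetric powers. The next lemma is close to the results of \cite{OY03} on two-dimensional moduli spaces.

\begin{lemma}\label{tame}
Let $\Gamma$ be a disjoint union of extended Dynkin graphs, and let $R=\bigoplus R_t$ be the sum of their negative definite root lattices. The following are equivalent.
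\begin{enumerate}[(i)]
\item $\Gamma$ is the Ext-graph of a polystable sheaf.
\item $\Gamma$ is the Ext-graph of a polystable complex.
\item Some projective K3 surface with at worst rational double points has distinct points of the types $R_t$. Here $R_t=0$ stands for a smooth point.
\end{enumerate}
\end{lemma}

\begin{proof}
Corollary \ref{anygraph} shows that (i) implies (ii).

Assume (ii), and let $v_i$ be the classes of the vertices. The classes $v(\delta_t)$ are irreducible by \eqref{simple}, and are mutually orthogonal. By Lemma \ref{lattice} (ii) they equal one primitive isotropic vector $w$. Let $N'$ be the saturation of the span of the $v_i$. Then $K=N'/\Z w$ is a negative definite primitive sublattice of $w^\perp/\Z w\cong\Lambda_{K3}$. It contains $R$ with finite index.

We claim that every root of $K$ lies in $R$. Lift it to an effective root $s\in N'$, and take an object of $\cA$ of class $s$. The classes $y$ of its factors have $y\cdot w\geq0$. These numbers add up to $s\cdot w=0$, so they vanish. By \eqref{nonneg}, each $y$ is one of the $v_i$ or is orthogonal to all of them. So $s$ is an integral combination of the $v_i$ plus a vector of the radical $\Z w$ of $N'$. This proves the claim.

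Choose a positive vector $H\in K^\perp\subset\Lambda_{K3}$, and a K3 surface whose N\'eron--Severi lattice is the saturation of $K+\Z H$. We may assume that $H$ is nef. A multiple of $H$ contracts a configuration of type $R$, which gives (iii).

Assume (iii). Let $K$ be the saturation of $R$ in the second cohomology of the minimal resolution. It has rank at most $19$. Its roots are integral combinations of exceptional curves, so they lie in $R$. Put $N=K\oplus\Z w\subset\Lambda_{K3}\oplus U$, where $w\in U$ is primitive and isotropic. Let $\ell(w)=1$, and let $\ell$ take a small value $\varepsilon>0$ on each simple root of $R$.

This is a Lorentzian pair. Its roots with $0<\ell<1$ are the vectors $\rho$ and $w-\rho$, where $\rho$ is a positive root of $R$. Let $\theta_t$ be the highest root of $R_t$. Then $w-\theta_t$ pairs nonnegatively with each such $\rho$. If $\ell(w-\rho)<\ell(w-\theta_t)$, then $\rho$ lies in another component, and $w-\rho$ is orthogonal to $w-\theta_t$. So $w-\theta_t$ is irreducible. The simple roots and $w$ are clearly irreducible. Corollary \ref{anygraph} gives (i).
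\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_list}]
The germs in (2) occur by Theorems \ref{thm_graphs} and \ref{local}. A germ in (1) is a product $\prod\sym^{m_t}(\C^2/G_t)$. It occurs by Lemma \ref{tame}, with $\alpha=\sum m_t\delta_t$.

Conversely, take a polystable object with Ext-graph $\Gamma$ and multiplicities $\alpha$. Decompose $\alpha$ as in Theorem \ref{cb2}. Terms of square $-2$ contribute points. Let $\gamma=\sum m_t\beta_t$ be the sum of the other terms. If $\gamma=0$, the germ is a point. Otherwise the classes $y_t=v(\beta_t)$ are irreducible by \eqref{simple}, and $\gamma\cdot e_i\geq0$ for all $i$ by \eqref{nonneg}.

Suppose $\gamma^2=0$. Then the $\beta_t$ are isotropic and mutually orthogonal. Their supports are therefore disjoint extended Dynkin graphs with no edges between them. By Lemma \ref{tame} the germ is of type (1).

Suppose $\gamma^2>0$. We check condition (c) for $x=v(\gamma)$. Let $w$ be isotropic with $w\cdot x=1$. By Lemma \ref{lattice} (i), $w$ is effective and $w\cdot y_t\geq0$ for all $t$. So one term, say the first, has $m_1=w\cdot y_1=1$, and every other $y_t$ equals $w$. Since $y_1$ is irreducible, $y_1^2=0$. As $x^2>0$, there is a second term. Then $y_1\cdot y_2=1$, against Lemma \ref{lattice} (ii).

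Hence $\gamma\in\Sigma(\Gamma)$ by Lemma \ref{insigma}. By the refinement property, $\gamma$ is a single term of the decomposition, so $\fM(\Gamma,\alpha)\cong\fM(\Gamma,\gamma)$. The support of $\gamma$ is a connected wild Ext-graph. By Theorem \ref{thm_graphs} the germ is of type (2).
\end{proof}

For the corollary we need a supply of examples.

\begin{lemma}\label{framed}
Let $R$ be a connected Dynkin graph with $n$ vertices. Form $\Gamma$ by adding a vertex $e_0$ with one loop, joined to $R$ by at least one edge. Assume one of the following:
\begin{itemize}
\item $n\leq19$;
\item $R=A_{20}$;
\item $R=D_{20}$, and $e_0$ is joined by a single edge to the end of the long arm.
\end{itemize}
Then $N=\Z^I$, of rank $n+1$, underlies a Lorentzian pair in which all $e_i$ are irreducible.
\end{lemma}

\begin{proof}
The lattice $N$ has signature $(1,n)$. It embeds primitively in $\Lambda$ if its discriminant group has fewer than $23-n$ generators \cite[Corollary 1.12.3]{Nik79}. Adding a vertex raises the corank of the Gram matrix modulo a prime by at most one. So three generators always suffice, and two suffice in type $A$. In the last case $N\cong U\oplus D_{19}(-1)$, and one suffices.

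Put $\ell(e_0)=1$ and $\ell(e_i)=\varepsilon$ for $i\neq0$. For $\varepsilon=0$ the kernel is negative definite. So for small $\varepsilon>0$, a root $s$ with $0\leq\ell(s)<1$ is either a positive root of $R$, or has the form $e_0-y$ with $0\neq y\in\Z R$ and $\ell(s)$ close to $1$. Thus the pair is Lorentzian, and $e_i$ is irreducible for $i\neq0$.

In the first case $s\cdot e_0\geq0$ is clear. In the second, $s^2=-2$ gives
$$s\cdot e_0=-y\cdot e_0=-1-y^2/2\geq0.$$
So the primitive isotropic vector $e_0$ is irreducible too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_classical}]
Take $\Gamma$ as in Lemma \ref{framed} and $\alpha_0=1$. Then $\fM(\Gamma,\alpha)$ is the product of $\C^2$ with the affine Nakajima variety of $R$, framed by the edges at $e_0$. With Corollary \ref{anygraph} this proves (1). It also gives $A_n$ and the nilpotent cone of $\mathfrak{sl}_{n+1}$ in the stated ranges, since both are Nakajima varieties of type $A_n$.

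Next let $R=D_n$, with $e_0$ joined to the end of the long arm, and use two distinct stable objects of class $e_0$. The Ext-graph is $\widetilde D_{n+1}$ with loops at two tips. For $\alpha=\delta$ we get $\C^4\times D_{n+1}$ from a lattice of rank $n+1$. Together with (1), this gives type $D$ in the stated ranges.

For the converse, suppose that the product of a smooth germ with $A_n$ or $D_n$ occurs, where $n\geq20$. It is not of type (1) in Theorem \ref{thm_list}, since the singularities of $\sym^mS$ in codimension two have rank at most $19$. So it is of type (2). By Theorem \ref{bs}, a general singular point has Ext-graph $\widetilde A_n$ or $\widetilde D_n$, with loops added. There is at least one loop, because the total Mukai vector has positive square.

Two vertices with loops are joined by at most one edge. By Lemma \ref{lattice} (ii) they have the same class, hence the same neighbours. So in type $A$ only one vertex has loops, and in type $D$ at most two do. The other vertices span a negative definite lattice, of rank $n$ in type $A$ and at least $n-1$ in type $D$. The class of a vertex with loops lies outside its span. Therefore $\rk N\geq n+1$ in type $A$, and $\rk N\geq n$ in type $D$. Since $\rk N\leq20$ for sheaves and $\rk N\leq21$ for complexes, this proves (2).

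Finally, the nilpotent cone of $\mathfrak{sl}_n$ has transversal type $A_{n-1}$ along the subregular orbit. So (2) gives the upper bound in (3).
\end{proof}

\section{The Length of the List}\label{sec_count}

Let $P(m)$ be the number of partitions of $m$. We use the classical estimates
$$P(m)\leq e^{\pi\sqrt{2m/3}},\qquad \log P(m)=\pi\sqrt{2m/3}+O(\log m).$$
All implied constants in this section are absolute.

Fix a germ of type (2) and of dimension $2d$, realized by $\bigoplus E_i^{\oplus\alpha_i}$ in a category with pair $(N,\ell)$. Its class $v$ is irreducible, and $D=v^2=2d-2>0$. Let $\cS$ be the set of distinct classes $v(E_i)$, and let $m_x$ be the total multiplicity of $x\in\cS$. Put $\deg x=v\cdot x$. Then $\deg x\geq0$ by \eqref{nonneg}, and
\begin{equation}\label{total}
\sum_{x\in\cS}m_x\deg x=D.
\end{equation}
The main point is that $\cS$ is small, uniformly in $N$.

\begin{lemma}\label{few}
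We have $|\cS|=O(D^{23/48})$, and $|x\cdot y|\leq2+2D$ for all $x,y\in\cS$.
\end{lemma}

\begin{proof}
Write $x=(\deg x/D)v+x'$, with $x'$ in the negative definite space $v^\perp\subset N_\R$. Then
\begin{equation}\label{proj}
-x'^2=(\deg x)^2/D-x^2.
\end{equation}
If $x,y\in\cS$ have degree at most $t$, the Cauchy--Schwarz inequality gives
$$|x\cdot y|\leq Q:=2+2t^2/D.$$
For $t=D$ this is the second assertion.

Let $k$ be the least positive integer with $k^2>2Q$. We claim that an element of $\cS$ of degree at most $t$ is determined by its square and its class in $N/kN$. Suppose $x$ and $y$ share these data. Then $(x-y)^2$ is divisible by $2k^2$ and has absolute value at most $4Q$. So it vanishes, and $x\cdot y=x^2=y^2$. If this number is $-2$, then $x=y$ by \eqref{nonneg}. Otherwise $x$ and $y$ are proportional by Lemma \ref{lattice} (i). They have the same positive square or are both primitive, so again $x=y$.

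Hence at most $k^{21}(2Q+1)=O(Q^{23/2})$ elements have degree at most $t$. By \eqref{total}, at most $D/t$ have larger degree. Take $t=D^{25/48}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
For each partition $\lambda$ of $d$, the germ $\prod\sym^{\lambda_j}\C^2$ is on the list. The local fundamental group of its smooth locus is the product of symmetric groups $\prod\mathfrak S_{\lambda_j}$. By the Krull--Schmidt theorem this group and $d$ determine $\lambda$. So $s(d)\geq P(d)$.

A germ of type (1) involves at most $19$ singular points of $S$, each of rank at most $19$. So there are $O(d^{19}P(d))$ such germs.

For type (2), the pair $(\Gamma,\alpha)$ is determined by three pieces of data: the Gram matrix of $\cS$, the numbers $m_x$, and a partition of each $m_x$. The partition is trivial when $x$ is a root, by \eqref{nonneg}. We count these data in turn.

The span of $\cS$ is nondegenerate of rank at most $21$. So the Gram matrix is determined by the products of the elements of $\cS$ with a basis chosen from $\cS$. By Lemma \ref{few} there are $\exp(O(D^{23/48}\log D))$ possibilities.

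If $\deg x>0$, then $m_x\leq D$. The elements of degree zero lie in the negative definite space $v^\perp$, have nonnegative mutual products, and have $\ell>0$. They are therefore linearly independent. Their multiplicities are then determined by the others, through the equations $v\cdot x=0$. So the same bound holds for the choice of all the $m_x$.

It remains to count partitions. Let $x\neq y$ be elements of $\cS$ that are not roots. Lemma \ref{lattice} (ii) and \eqref{proj} give
$$2\leq x\cdot y\leq2\deg x\deg y/D.$$
So at most one such element has degree less than $\sqrt D$. If it exists, its degree is at least $2$, by Lemma \ref{lattice} (ii) applied to it and $v$. Its multiplicity is then at most $D/2<d$. The other elements that are not roots satisfy $\sum m_x\leq\sqrt D$ by \eqref{total}. For these,
$$\sum\sqrt{m_x}\leq\big(|\cS|\sqrt D\big)^{1/2}=O(D^{47/96}).$$
The partitions can thus be chosen in at most $P(d)\exp(O(d^{47/96}))$ ways. Altogether
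$$P(d)\leq s(d)\leq P(d)\exp\big(O(d^{47/96})\big),$$
which proves the theorem.
\end{proof}

The next lemma justifies the comparison made in the introduction.

\begin{lemma}\label{many}
There is $c>0$ such that, for large $d$, the graphs with all $a_{ij}\in\{2,3\}$ and $\alpha=(1,\dots,1)$ give at least $e^{cd}$ non-isomorphic germs of dimension $2d$.
\end{lemma}

\begin{proof}
Take $m=\lfloor\sqrt{d/2}\rfloor$ vertices, and add $g$ loops at one of them to reach dimension $2d$. The indicator vector of every nonempty set of vertices lies in $\Sigma(\Gamma)$, by Theorem \ref{cb1} when the set has at least two elements. So the strata correspond to the partitions of $I$.

By Theorem \ref{bs}, the components of the singular locus correspond to the partitions into two blocks. Their intersections correspond to common refinements. Hence the germ determines the lattice of partitions of $I$, with the dimension of each stratum. Every automorphism of this lattice comes from a permutation of $I$.

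The smallest stratum has dimension $2g$. The stratum which joins only $i$ and $j$ has dimension $2g+2a_{ij}-2$. So the germ determines $(a_{ij})$ up to permutation, and we obtain at least $2^{m(m-1)/2}/m!$ germs.
\end{proof}

\section{The Remaining Questions}\label{sec_remain}

Theorem \ref{thm_list} contains every germ that occurs and no others, but it may name a germ more than once. We have not determined these repetitions in general. Theorem \ref{thm_count} counts isomorphism classes and does not depend on them.

Question \ref{question} also makes sense for hyperholomorphic bundles on hyperk\"ahler manifolds of higher dimension. Formality is known there \cite{MO23}, and some local models are described in \cite{BC26}. Our argument does not extend to that case, because the Mukai pairing no longer computes $\ext^1$ as it does in \eqref{nonneg}.

\begin{thebibliography}{BMM21}

\bibitem[AS18]{AS18} E. Arbarello and G. Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. 329 (2018).

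\bibitem[BC26]{BC26} A. Bottini and R. Carini, \emph{Semi-rigid stable sheaves: a criterion and examples}, arXiv:2603.09477.

\bibitem[BM14a]{BM14a} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BM14b]{BM14b} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[BMM21]{BMM21} R. Bandiera, M. Manetti and F. Meazzini, \emph{Formality conjecture for minimal surfaces of Kodaira dimension 0}, Compos. Math. 157 (2021).

\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[BS21]{BS21} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. 27 (2021).

\bibitem[BZ19]{BZ19} N. Budur and Z. Zhang, \emph{Formality conjecture for K3 surfaces}, Compos. Math. 155 (2019).

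\bibitem[CB01]{CB01} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. 126 (2001).

\bibitem[CB02]{CB02} W. Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compos. Math. 130 (2002).

\bibitem[CPZ24]{CPZ24} H. Chen, L. Pertusi and X. Zhao, \emph{Some remarks about deformation theory and formality conjecture}, Ann. Univ. Ferrara 70 (2024).

\bibitem[Dav24]{Dav24} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, Invent. Math. 238 (2024).

\bibitem[KL07]{KL07} D. Kaledin and M. Lehn, \emph{Local structure of hyperk\"ahler singularities in O'Grady's examples}, Mosc. Math. J. 7 (2007).

\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn and C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem[MO23]{MO23} F. Meazzini and C. Onorati, \emph{Hyper-holomorphic connections on vector bundles on hyper-K\"ahler manifolds}, Math. Z. 303 (2023).

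\bibitem[Mor84]{Mor84} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem[Muk84]{Muk84} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Nik79]{Nik79} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

\bibitem[OY03]{OY03} N. Onishi and K. Yoshioka, \emph{Singularities on the 2-dimensional moduli spaces of stable sheaves on K3 surfaces}, Internat. J. Math. 14 (2003).

\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Tod08]{Tod08} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).

\bibitem[Yos01]{Yos01} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. 321 (2001).

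\bibitem[Zha12]{Zha12} Z. Zhang, \emph{A note on formality and singularities of moduli spaces}, Mosc. Math. J. 12 (2012).

\end{thebibliography}

\end{document}
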